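\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{con}[theorem]{Convention}
\numberwithin{equation}{subsection}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ai}{A_{\mathrm{inf}}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\fS}{\mathfrak S}
\newcommand{\Sb}{\overline{\mathfrak S}}
\newcommand{\fM}{\mathfrak M}
\newcommand{\Mb}{\overline{\mathfrak M}}
\newcommand{\fL}{\mathfrak L}
\newcommand{\Lb}{\overline{\mathfrak L}}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fX}{\mathfrak X}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\gal}{Gal}

\begin{document}

\title{The Level Detecting Good Reduction of Barsotti--Tate Groups}
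\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$, with perfect residue field and absolute ramification index $e$. Let $c(K)$ be the least $n$ such that every Barsotti--Tate group over $K$ with potentially good reduction and finite flat $p^n$-torsion has good reduction. For $p\ge5$ we prove
\[
\Big\lfloor\log_p\frac{pe}{p-1}\Big\rfloor+2\ \le\ c(K)\ \le\ \Big\lfloor\log_p\frac{(p+p^{-1})e}{p-1}\Big\rfloor+2 .
\]
The height and the field of good reduction are unrestricted. The bounds coincide unless $e$ lies in a short interval just below some $(p-1)p^i$. We also determine $c(K)$ to within $1$ for $p=3$ and to within $3$ for $p=2$. For abelian varieties and $p\equiv1\bmod 6$, we find the optimal level over every $K$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a complete discrete valuation ring $R$ with fraction field $K$ of characteristic $0$ and perfect residue field $k$ of characteristic $p$. Put $e=e(K/\Q_p)$. A Barsotti--Tate group $G$ over $K$ has \emph{good reduction} if it extends to a Barsotti--Tate group over $R$. It has \emph{potentially good reduction} if this happens over some finite extension $K'$ of $K$. We call $G[p^n]$ \emph{flat} if it extends to a finite flat group scheme over $R$.

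By Raynaud \cite{Ray}, good reduction is equivalent to the flatness of all the $G[p^n]$. By Grothendieck \cite{SGA7}, an abelian variety has good reduction exactly when its Barsotti--Tate group does. Katz asked whether a single level $n$ suffices when the reduction is potentially good, and how this level depends on $K$, on $K'$ and on the height.

Write $e'=e(K'/\Q_p)$. Conrad \cite{Co} showed that $n=1$ suffices if $e'<p-1$. Liu \cite{Liu1} proved that some level depending on $e'$ and the height always suffices, and noted that the methods of \cite{Liu2} remove the dependence on the height. Bondarko \cite{Bo1,Bo2} gave criteria at the explicit level $\lfloor\log_p\frac{pe'}{p-1}\rfloor+v_p(e'/e)+1$, under an additional hypothesis on the finite flat model. Liu and Bondarko both use bounds for extending homomorphisms of generic fibres over $K'$; for such bounds see also Vasiu and Zink \cite{VZ}. A finite level criterion for potentially semi-stable representations is given in \cite{Liu4}.

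The index $e'$ is unbounded when $K$ is fixed. Our aim is to find the best level in terms of $K$ alone. Set
\[
\kappa=p+p^{-1}\quad(p\ge5),\qquad \kappa=6\quad(p=3),\qquad \kappa=12\quad(p=2).
\]

\begin{theorem}[Main Theorem]\label{main}
Let $G$ be a Barsotti--Tate group over $K$ with potentially good reduction, and suppose that $(p-1)p^{n-1}>\kappa e$. Then $G$ has good reduction if and only if $G[p^n]$ is flat.
\end{theorem}

\begin{theorem}\label{sharp}
For every $K$ and every $n\ge1$ with $(p-1)p^{n-1}\le pe$, there is a Barsotti--Tate group $G$ over $K$ of height at most $4$ such that $G[p^n]$ is flat, and $G$ has potentially good but not good reduction.
\end{theorem}

Let $c(K)$ be the least level that works for all $G$. For $p\ge5$ the two theorems give
\[
c(K)=\Big\lfloor\log_p\frac{pe}{p-1}\Big\rfloor+2
\]
unless $\frac{p^2}{p^2+1}(p-1)p^i\le e<(p-1)p^i$ for some $i\ge2$. In particular the formula holds for all $e\le(p-1)(p^2-1)$. We do not know whether it holds for all $p$ and $e$. In every case $c(K)$ is at least the right side, and exceeds it by at most $1$ if $p$ is odd and by at most $3$ if $p=2$.

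For abelian varieties the constant $\kappa$ need not grow with $p$.

\begin{theorem}\label{av}
Let $p$ be odd and let $A$ be an abelian variety over $K$ with potentially good reduction. If $(p-1)p^{n-1}>6e$, then $A$ has good reduction if and only if $A[p^n]$ is flat. If $p\equiv1\bmod6$ and $(p-1)p^{n-1}\le6e$, this equivalence fails for some elliptic curve over $K$ with potentially good reduction.
\end{theorem}

We now describe the method. The group $G$ has good reduction if and only if $V_p(G)$ is crystalline with Hodge--Tate weights in $\{0,1\}$ (\cite{Br}, \cite[Cor.~2.2.6]{Ki}). This depends only on the action of inertia, so for the positive results we may assume that $k$ is algebraically closed. Let $W=W(k)$. Suppose that $G$ has good reduction over a Galois extension $K'/K$ of degree $m$, with group $\Gamma$. Then $\Gamma$ acts $W[1/p]$-linearly on
\[
D=(T_p(G)^\vee\otimes B_{\cris})^{G_{K'}},
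\]
and $G$ has good reduction over $K$ exactly when this action is trivial.

Choose a uniformizer $\pi'$ of $K'$. For $\sigma\in\Gamma$, let $t_\sigma\in W[[x]]^\times$ be the series with Teichm\"uller coefficients such that $t_\sigma(\pi')=\sigma(\pi')/\pi'$. Put
\[
\delta=\frac{em}{(p-1)p^{n-1}},\qquad (\lambda,d)=(1,\lfloor\delta\rfloor).
\]
When $p=2$ and $n\ge2$, we also allow the choice $(\lambda,d)=(2,\lfloor3\delta\rfloor)$.

\begin{theorem}[Eigenvalue Theorem]\label{eig}
Suppose that $G[p^n]$ is flat and that $2d<m$. Let $a_\sigma\in W[[x]]$, for $\sigma\in\Gamma$, satisfy
\[
\sum_\sigma a_\sigma t_\sigma^{\,i}=0\qquad(-d\le i\le d).
\]
Then every eigenvalue of $\sum_\sigma a_\sigma(0)\,\sigma$ on $D$ is divisible by $p^\lambda$.
\end{theorem}

The proof does not extend any homomorphism of generic fibres, and this is why $e'$ disappears from the result. In \S2 we lift each $\sigma$ to an operator on Kisin modules modulo $x^m$. These lifts need not form a group, and we can choose them as convenient even if $K'/K$ is wildly ramified. In \S3 we use the finite flat model to construct a lattice in $D$ with a divisibility property. These two steps give Theorem \ref{eig} in \S4.

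In \S5 we deduce the Main Theorem by taking for $(a_\sigma)$ a divided difference if $K'/K$ is wild, and a character if it is tame. This step is an analogue of Minkowski's lemma, which underlies the criterion for $\ell$-torsion with $\ell\ne p$. Theorem \ref{sharp} is proved in \S6 and Theorem \ref{av} in \S7.

\begin{con}
In \S\S2--5, $k$ is algebraically closed and the notation above is in force. We write $G_F$ for the absolute Galois group of a field $F$. Let $C$ be a completed algebraic closure of $K$. The valuations $v$ on $C$ and on its tilt $C^\flat$ are normalized by $v(\pi')=1$.
\end{con}

\section{Operators on Kisin Modules}

\subsection{Preliminaries}
Let $\Ai=W(\mathcal O_{C^\flat})$, with its Frobenius $\varphi$ and its surjection $\theta$ onto $\mathcal O_C$. Embed $\fS=W[[x]]$ in $\Ai$ by $x\mapsto[\pi'^\flat]$, where $\pi'^\flat$ is a compatible system of $p$-power roots of $\pi'$. This embedding is flat \cite[Lemma~4.30]{BMS}. Let $E\in W[x]$ be the Eisenstein polynomial of $\pi'$, of degree $em$. Let $S\subset A_{\cris}$ be the $p$-completed divided power envelope of $(E)\subset\fS$. For a generator $\varepsilon\in\mathcal O_{C^\flat}$ of $\Z_p(1)$, put
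\[
\ft=[\varepsilon^{1/p}]-1.
\]
Both $E$ and $\varphi(\ft)/\ft$ generate $\ker\theta$. We will often use that a nonzero Teichm\"uller element $b$ is a non-zero-divisor modulo $p^n$, and that $\Ai/b$ is $p$-torsion free.

Let $\mathcal C$ be the category of finite free $\Z_p$-representations of $G_K$ whose restriction to $G_{K'}$ is dual to the Tate module of a Barsotti--Tate group over $\mathcal O_{K'}$. It is closed under direct sums and under passage to stable sublattices of finite index. For $T\in\mathcal C$, put $D(T)=(T\otimes B_{\cris})^{G_{K'}}$. We need the following form of Kisin's theory.

\begin{theorem}\label{kisin}
There is an additive functor attaching to $T\in\mathcal C$ a free $\fS$-submodule $\fM(T)\subset T\otimes\Ai$, of the same rank as $T$, with the following properties.
\begin{enumerate}
\item $E\,\fM(T)\subset\fS\,\varphi(\fM(T))\subset\fM(T)$.
\item The map $M(T):=\fM(T)\otimes_\fS\Ai\to T\otimes\Ai$ is injective, and $\ft$ kills its cokernel.
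\item $S[1/p]\,\varphi(\fM(T))=D(T)\otimes_WS$ inside $T\otimes B^+_{\cris}$.
\item $M(T)$ is stable under $G_K$.
\end{enumerate}
\end{theorem}

\begin{proof}
The functor and (1) are in \cite[\S2.1]{Ki}. For (3), see \cite[Prop.~2.1.5]{Ki} and \cite[\S3]{Liu3}. Part (2) is \cite[Thm.~3.2.2]{Liu2}, where the period used is a unit multiple of our $\ft$. By \cite[Thm.~4.28, Prop.~4.34]{BMS}, $\varphi(M(T))$ is functorially determined by $T$ and the lattice $D(T)\otimes B_{\mathrm{dR}}^+$ in $T\otimes B_{\mathrm{dR}}$. This lattice is $G_K$-stable, which gives (4).
\end{proof}

Let a bar denote reduction modulo $x^m$, and write $\Ab=\Ai/x^m$. The ideal $x^m\Ai$ is stable under $\varphi$ and $G_K$. The ring $\Ab$ is $p$-complete and $p$-torsion free. Since $E$ is $p$ times a unit in $\Sb$, the image of $\ker\theta$ in $\Ab$ is $p\Ab$, which has divided powers. Hence $\Ai\to\Ab$ extends equivariantly to $A_{\cris}$, and the extension maps $S$ onto $\Sb$. Base change of (3), together with (1), gives
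\begin{equation}\label{triv}
\Mb(T)[1/p]=D(T)\otimes_W\Sb,\qquad \overline M(T)[1/p]=D(T)\otimes_W\Ab .
\end{equation}
These identifications are functorial and respect $\varphi$. The second respects $G_K$, acting diagonally on the right side.

Thus each $y\in\fM(T)$ has an expansion $\sum_{i<m}y_ix^i$ modulo $x^m$, with \emph{coefficients} $y_i\in D(T)$. As $\fM(T)$ is free, for $i\le m$ we have
\begin{equation}\label{div}
y\in x^i\fM(T)\iff y_0=\dots=y_{i-1}=0 .
\end{equation}

\subsection{Lifting the Galois action}
Define $W$-linear operators on $D(T)\otimes\Sb$ by
\[
\partial(\xi x^i)=i\,\xi x^i,\qquad [\sigma](\xi x^i)=\sigma(\xi)\,t_\sigma^{\,i}x^i\qquad(\xi\in D(T),\ \sigma\in\Gamma).
\]
The first assertion below is a version of the usual integrality of the connection on a Breuil module; compare \cite[Prop.~5.1.3]{Br}.

\begin{lemma}\label{ops}
The lattice $\Mb(T)$ is stable under $p\,f(\partial)$ for every polynomial $f$ over $\Z_p$. It is also stable under every $[\sigma]$.
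\end{lemma}

\begin{proof}
Put $\Lambda=\Mb(T)$ and $\Lambda'=\Sb\,\varphi(\Lambda)$, so that $p\Lambda\subset\Lambda'\subset\Lambda$. From $\partial\varphi=p\varphi\partial$ we get
\[
\partial\Lambda'\subset\Lambda'+\Sb\,\varphi(\partial(p\Lambda))\subset\Lambda'+\Sb\,\varphi(\partial\Lambda').
\]
Hence the inclusion $\partial\Lambda'\subset\Lambda'+x^i\Lambda[1/p]$ implies the same inclusion with $pi$ in place of $i$. It holds for $i=1$, so $\partial\Lambda'\subset\Lambda'$. Therefore $pf(\partial)\Lambda\subset f(\partial)\Lambda'\subset\Lambda$.

Lift $\sigma$ to $g\in G_K$ and write $g(x)=t'x$ with $t'\in\Ai^\times$. Then $\theta(t')=\theta(t_\sigma)$, so $t_\sigma=t'(1+ph)$ in $\Ab$ for some $h\in\Ab$. By the binomial theorem, for $y\in\Lambda$,
\[
[\sigma]y=\sum_{j=0}^{m-1}h^j\,g\Big(p^j\binom{\partial}{j}y\Big).
\]
For $j\ge1$ we have $v_p(j!)\le j-1$, so $p^j\binom{\partial}{j}$ preserves $\Lambda$. Theorem \ref{kisin}(4) now shows that $[\sigma]y\in\overline M(T)\cap\Lambda[1/p]$. This intersection is $\Lambda$, because $\Sb/p\to\Ab/p$ is injective.
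\end{proof}

\section{The Divisibility Lemma}

\subsection{The period modulo $p^n$}

\begin{lemma}\label{period}
If $w\in\fS$ and $w\ft\in(x^{d+1},p^n)\Ai$, then $p^\lambda$ divides $w(0)$.
\end{lemma}

\begin{proof}
Let $b=[\varepsilon^{1/p^n}-1]$, a Teichm\"uller element of valuation $\delta$. Since $[\varepsilon^{1/p^n}]\equiv1+b\bmod p$, we have
\[
\ft\equiv bP(b)\bmod p^n,\qquad P(b)=\frac{(1+b)^{p^{n-1}}-1}{b}=p^{n-1}+\binom{p^{n-1}}{2}b+\cdots .
\]
Thus $wP(b)\in(x^{d+1}/b,\,p^n)$, where $x^{d+1}/b$ is a Teichm\"uller element of positive valuation. Applying the projection $\Ai\to W$ gives $p\mid w(0)$. This settles the case $\lambda=1$.

Suppose that $p=\lambda=2$, so that $d+1>3\delta$. We have $P(b)\equiv2^{n-2}(2+b\eta)\bmod b^3$ for a unit $\eta$. Choose a Teichm\"uller element $b'$ of valuation greater than $\delta$ such that $bb'$ divides both $b^3$ and $x^{d+1}/b$. Then
\[
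w(2+b\eta)\in(bb',4).
\]
Reduction modulo $2$ shows that $w=b'w_1+2w_2$ with $w_1,w_2\in\Ai$. Substituting and dividing by $2$ gives $b'w_1+b\eta w_2\in(bb',2)$. Hence $w_2\in(b'/b,2)$, and $4\mid w(0)$.
\end{proof}

\subsection{Gluing along the $p^n$-torsion}\label{glue}
From now until the end of \S5, assume that $G[p^n]$ is flat. Put $T=T_p(G)^\vee$. A finite flat model of $G[p^n]$ embeds in a Barsotti--Tate group over $R$ \cite[Thm.~3.1.1]{BBM}. Let $T'$ be the dual of the Tate module of this group. We obtain a $G_K$-equivariant surjection $\rho:T'\to T/p^n$, and \emph{$\Gamma$ acts trivially on $D(T')$}. Define
\[
L=\{(\ell,\ell')\in T\oplus T':\ \ell\bmod p^n=\rho(\ell')\}\in\mathcal C .
\]
Write $\fM$, $\fM'$, $\fL$ for the Kisin modules of $T$, $T'$, $L$. Functoriality gives $p^n(\fM\oplus\fM')\subset\fL\subset\fM\oplus\fM'$. Since $\fL\subset L\otimes\Ai$, for every $i\ge0$ we have
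\begin{equation}\label{cong}
(z,z')\in\fL,\quad z'\in x^i\fM'\quad\Longrightarrow\quad z\in(x^i,p^n)(T\otimes\Ai).
\end{equation}
Let $\fX$ be the image of $\fL$ in $\fM$. By flatness, $\fX\otimes_\fS\Ai$ is a submodule of $M(T)$. The projection $L\to T$ is surjective, so Theorem \ref{kisin}(2) for $L$ gives
\begin{equation}\label{big}
\ft\,(T\otimes\Ai)\subset\fX\otimes_\fS\Ai .
\end{equation}
Assume that $d<m$, and put
\[
X=\{y_d:\ y\in\fX\cap x^d\fM\}\subset D.
\]
This is a $W$-lattice in $D$, since it lies between $p^n(\fM/x\fM)$ and $\fM/x\fM$.

\begin{lemma}[Divisibility Lemma]\label{key}
If $(z,z')\in\fL$ and $z'\in x^{d+1}\fM'$, then $z_0\in p^\lambda X$.
\end{lemma}

\begin{proof}
Let $J=(x^{d+1},p^n)\subset\fS$ and $I=\{f\in\fS: fz\in J\fX\}$, so that $I\supset J$. By \eqref{cong} and \eqref{big}, we have $\ft z\in J\fX\otimes\Ai$. By flatness, $\ft\in I\Ai$.

Suppose that $w\in\fS$ satisfies $wI\subset J$. Then $w\ft\in J\Ai$, so $p^\lambda\mid w(0)$ by Lemma \ref{period}. Hence $w\,p^{n-\lambda}x^d\in J$. The ring $\fS/J$ is Artinian and Gorenstein, so each of its ideals equals its double annihilator. It follows that $p^{n-\lambda}x^d\in I$. In other words,
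\[
p^{n-\lambda}x^dz=p^ny+x^{d+1}\tilde y\qquad\text{for some }y,\tilde y\in\fX .
\]
Comparing coefficients, we find that $y\in x^d\fM$ and $z_0=p^\lambda y_d$.
\end{proof}

\section{Proof of the Eigenvalue Theorem}

\subsection{The action on the lattice $X$}
Put $\Xi=\sum a_\sigma(0)\sigma$. It suffices to show that $\Xi X\subset p^\lambda X$. By Lemma \ref{ops}, the operator
\[
\Phi=\sum_\sigma a_\sigma t_\sigma^{-d}\,[\sigma]
\]
preserves $\Lb$. Let $\xi\in X$, and choose $(y,y')\in\fL$ with $y\in x^d\fM$ and $y_d=\xi$. Lift $\Phi(y,y')\in\Lb$ to $(w,w')\in\fL$.

The first component satisfies $w\in x^d\fM$ and $w_d=\Xi\xi$. Since $\Gamma$ acts trivially on $D(T')$, the second satisfies
\[
w'\equiv\sum_{i<m}y'_ix^i\sum_\sigma a_\sigma t_\sigma^{\,i-d}\pmod{x^m}.
\]
The terms with $i\le2d$ vanish by hypothesis. As $2d+1\le m$, we get $w'\in x^{2d+1}\fM'$.

By \eqref{div} for $L$, we can write $(w,w')=x^d(z,z')$ with $(z,z')\in\fL$. Then $z_0=\Xi\xi$ and $z'\in x^{d+1}\fM'$. Lemma \ref{key} gives $\Xi\xi\in p^\lambda X$, which proves Theorem \ref{eig}. \qed

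\section{Ramification of the Field of Good Reduction}

In this section we take $K'$ minimal, so that \emph{$\Gamma$ acts faithfully on $D$}.

\subsection{Wild inertia}

\begin{prop}\label{wild}
Suppose that $p$ is odd and $2\delta<(p-2)m/p$, or that $p=2$ and $12\delta<m$. Then $K'/K$ is tame.
\end{prop}

\begin{proof}
Take $\lambda=1$ if $p$ is odd and $\lambda=2$ if $p=2$. Put $i(\sigma)=v(\sigma(\pi')/\pi'-1)$. Distinct Teichm\"uller elements of $W$ differ by a unit, so
\begin{equation}\label{tree}
t_\sigma-t_\tau\in x^{i(\sigma^{-1}\tau)}\,\fS^\times\qquad(\sigma\ne\tau).
\end{equation}
Suppose that $K'/K$ is wild. Let $r\ge1$ be the largest value of $i$ on $\Gamma\setminus\{1\}$. The last ramification group $Z=\{\sigma:i(\sigma)\ge r\}$ is a normal elementary abelian $p$-subgroup, of order $q$ say. On each coset $c\ne Z$, the function $i$ has a constant value $i(c)<r$. By faithfulness, some nontrivial character $\psi$ of $Z$ occurs in $D\otimes_WW[\zeta]$, where $\zeta$ is a primitive $p$-th root of unity.

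We choose a subset $B_Z\subset Z$ with $\nu+1$ elements as follows.
\begin{itemize}
\item If $p$ is odd, take $\psi^{-1}\{1,\zeta,\dots,\zeta^{p-3}\}$ together with one element $\sigma_0$ such that $\psi(\sigma_0)=\zeta^{p-2}$. Here $\nu=(p-2)q/p$.
\item If $p=2$, take $\ker\psi$ together with one further element $\sigma_0$. Here $\nu=q/2$.
\end{itemize}
Let $B$ consist of $B_Z$ and any $\nu$ elements from each other coset of $Z$. Then $|B|=\nu m/q+1$, and the hypothesis gives $2d<\nu m/q$. Put $N=\nu\big(r+\sum_{c\ne Z}i(c)\big)$, and define
\[
a_\sigma=\frac{x^N\,t_\sigma^{\,d}}{\prod_{\tau\in B\setminus\{\sigma\}}(t_\sigma-t_\tau)}\quad(\sigma\in B),\qquad a_\sigma=0\quad(\sigma\notin B).
\]
Since $2d\le|B|-2$, Lagrange interpolation gives $\sum a_\sigma t_\sigma^{\,j}=0$ for $|j|\le d$.

By \eqref{tree}, the denominator of $a_\sigma$ is a unit times $x^N$ if $\sigma\in B_Z$. For the other $\sigma\in B$ it is a unit times $x^{N-r+i(\sigma)}$. So all the $a_\sigma$ lie in $\fS$. Moreover $a_\sigma(0)$ is a unit for $\sigma\in B_Z$ and is zero otherwise. By Theorem \ref{eig},
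\[
\beta=\sum_{\sigma\in B_Z}a_\sigma(0)\psi(\sigma)\in p^\lambda W[\zeta].
\]
If $p$ is odd, write $\beta$ in the $W$-basis $1,\zeta,\dots,\zeta^{p-2}$. Its last coordinate is the unit $a_{\sigma_0}(0)$, a contradiction. If $p=2$, the relation $\sum a_\sigma(0)=0$ gives $\beta=-2a_{\sigma_0}(0)\notin4W$, again a contradiction.
\end{proof}

\subsection{Tame inertia}
Suppose now that $K'/K$ is tame, and take $(\lambda,d)=(1,\lfloor\delta\rfloor)$. Choose $\pi'$ with $\pi'^m\in K$. Then $t_\sigma=\omega(\sigma)$ for an isomorphism $\omega:\Gamma\to\mu_m(W)$. Let $D^j$ be the $\omega^j$-eigenspace of $D$. Frobenius is bijective and semilinear, so $\varphi(D^j)=D^{pj}$.

\begin{prop}\label{tame}
If $D^j\ne0$, then $j$ is congruent modulo $m$ to an integer in $[-d,d]$.
\end{prop}

\begin{proof}
Otherwise $2d<m$, and $a_\sigma=\omega(\sigma)^{-j}$ satisfies the hypothesis of Theorem \ref{eig}. But $\sum a_\sigma\sigma$ acts on $D^j$ by the unit $m$.
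\end{proof}

One case requires a closer look at Frobenius.

\begin{lemma}\label{cycle}
Suppose that $p\ge5$, $m=p+1$ and $1\le\delta<1+1/p$. Then $D^1=D^{-1}=0$.
\end{lemma}

\begin{proof}
Here $d=1$ and $n\ge2$. Also $D=D^{-1}\oplus D^0\oplus D^1$, and $\varphi$ interchanges $D^{1}$ and $D^{-1}$. For $y\in\fX$, let $y_i^j$ be the component of $y_i$ in $D^j$. Put $U_i^j=\{y_i^j:y\in\fX\}$. Since $U_0^1$ is a lattice in $D^1$, it suffices to prove that
\begin{equation}\label{two}
U_0^1\subset\varphi(U_0^{-1})\subset pU_0^1 .
\end{equation}
The operators $[\sigma]$ now form an action of $\Gamma$. For $0\le a\le p$, let $\pr_a$ be the projector onto its $\omega^a$-eigenspace; it preserves $\Lb$. Applied to $(y,y')$, it keeps the terms $y_i^jx^i$ of $y$ with $i+j\equiv a\bmod m$, and the term $y'_ax^a$ of $y'$.

We begin with the second inclusion in \eqref{two}. Given $(y,y')\in\fL$, lift $\pr_p(y,y')$ to $(z,z')\in\fL$. Then $z_0=y_0^{-1}$ and $z'\in x^p\fM'$. Lemma \ref{key}, applied to $\varphi(z,z')$, gives $\varphi(y_0^{-1})=p\xi$ with $\xi\in X\cap D^1$. Choose an element of $\fL$ whose first component is $\xi x+\cdots$. Apply $\pr_2$, lift to $\fL$, and divide by $x$ using \eqref{div}. This shows that $\xi\in U_0^1$.

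For the first inclusion, let $(y,y')\in\fL$. By Lemma \ref{ops}, $\Lb$ contains
\begin{align*}
p(\partial-1)(\partial-2)\,\pr_1(y,y')&=(2p\,y_0^1,\ 0),\\
p\,\partial(\partial-p)\,\pr_0(y,y')&=(p(1-p)\,y_1^{-1}x,\ 0).
\end{align*}
Lifting the second element and dividing by $x$ gives $pU_1^{-1}\subset U_0^{-1}$.

Let $\iota:\overline M(T)\to T\otimes\Ab$ be induced by the inclusion, and let $\iota':T\otimes\Ab\to\overline M(T)$ be induced by multiplication by $\ft$. Then $\iota'\iota=\ft$. We use the same names after inverting $p$. Applying \eqref{cong} to a lift of the first element above gives $\iota(y_0^1)\in p^{n-1}(T\otimes\Ab)$. Applying it to a lift of $\pr_1(y,y')$ shows that $\iota(y_0^1)$ is divisible by $p^n$ modulo $x$. Hence
\begin{equation}\label{one}
\iota(U_0^1)\subset p^{n-1}(p,x)(T\otimes\Ab).
\end{equation}
Let $\ell\in T$. By \eqref{big}, the $D^{-1}$-component of $\iota'(\ell)$ lies in
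\[
U_0^{-1}\otimes\Ab+U_1^{-1}\otimes x\Ab+D^{-1}\otimes x^2\Ab .
\]
Now $\varphi(\iota'(\ell))=(\varphi(\ft)/\ft)\,\iota'(\ell)$, and $\varphi(\ft)/\ft$ is $p$ times a unit in $\Ab$. As $x^{2p}=0$ and $pU_1^{-1}\subset U_0^{-1}$, the $D^1$-component of $\iota'(\ell)$ lies in
\[
p^{-2}\varphi(U_0^{-1})\otimes(p,x^p)\Ab .
\]
Apply $\iota'$ to \eqref{one}, and note that $(p,x)(p,x^p)\Ab\subset p\Ab$. We obtain
\[
\ft\,U_0^1\subset p^{n-2}\varphi(U_0^{-1})\otimes\Ab .
\]
Finally $\ft\notin p^{n-1}\Ab$, by Lemma \ref{period} at level $n-1$, because $p\delta<m$. Therefore $U_0^1\subset\varphi(U_0^{-1})$.
\end{proof}

\subsection{Proof of the Main Theorem}
Good reduction clearly implies that $G[p^n]$ is flat. Conversely, assume that $G[p^n]$ is flat. The hypothesis on $n$ says that $\delta/m<1/\kappa$, so $K'/K$ is tame by Proposition \ref{wild}.

By Proposition \ref{tame}, the characters occurring in $D$ are the $\omega^{m\alpha}$, where $\alpha$ runs over a finite set of rational numbers with
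\[
|\alpha|<\frac1\kappa\le\frac{p}{p^2+1}.
\]
Frobenius permutes this set, sending $\alpha$ to some $\alpha'\equiv p\alpha\bmod\Z$. Since $|p\alpha|<1$, either $\alpha'=p\alpha$ or $|\alpha'|=1-p|\alpha|$. The second alternative must occur somewhere in each nonzero cycle. When it occurs, $|\alpha'|>1/(p^2+1)$, so it also occurs at the next step. It therefore holds throughout the cycle. The only periodic point of $a\mapsto1-pa$ is $1/(p+1)$, so every nonzero $\alpha$ is $\pm1/(p+1)$.

For $p=2,3$ we have $1/(p+1)>1/\kappa$, so there is no nonzero $\alpha$. For $p\ge5$, a nonzero $\alpha$ would force $m=p+1$ by faithfulness, and then $1\le\delta<1+1/p$. Lemma \ref{cycle} excludes this. Hence $\Gamma$ is trivial and $G$ has good reduction. \qed

\begin{remark}
Let $p$ be odd, and suppose that $G$ has good reduction over an extension of absolute ramification index $e'<(p-1)p^{n-1}$. Then $d=0$. The proof of Proposition \ref{wild} needs only $2d<(p-2)m/p$, so together with Proposition \ref{tame} it shows that the level $n$ suffices. For $n=1$ this is Conrad's criterion.
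\end{remark}

\section{Groups with Bad Reduction and Flat Torsion}

\subsection{Constructing finite flat models}
In this section $k$ is any perfect field of characteristic $p$, and $W=W(k)$. Let $m$ be prime to $p$, with $\mu_m\subset K$. Let $\pi$ be a uniformizer of $K$, and put $K'=K(\pi')$ with $\pi'^m=\pi$. Write $u=x^m$ and $\fS_K=W[[u]]\subset\fS$. The Eisenstein polynomial $E$ lies in $(u^e,p)\fS_K$. Let $K_\infty$ and $K'_\infty=K'K_\infty$ be obtained by adjoining compatible $p$-power roots of $\pi$ and $\pi'$. We identify $\Gamma$ with $\gal(K'_\infty/K_\infty)$.

We use the classification proved in \cite{Ki} for $p>2$ and in \cite[\S4]{Kim} for $p=2$. Barsotti--Tate groups over $R$ correspond contravariantly to finite free $\fS_K$-modules with a Frobenius whose linearization has cokernel killed by $E$. Commutative finite flat group schemes of $p$-power order correspond in the same way to finitely generated $p$-power torsion modules without $u$-torsion. Both correspondences are compatible with the associated $G_{K_\infty}$-representations. Moreover, restriction from $G_K$ to $G_{K_\infty}$ is fully faithful on the generic fibres of these finite flat group schemes. The same statements hold over $K'$.

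\begin{lemma}\label{model}
Let $G$ be a Barsotti--Tate group over $K$ with good reduction over $K'$. Let $\fM$ be its Kisin module over $\fS$, with its semilinear action of $\Gamma$. Suppose that $(\fM[1/x]/p^n)^\Gamma=\fN[1/u]$ for a finitely generated $\fS_K$-submodule $\fN$ such that
\[
E\,\fN\subset\fS_K\,\varphi(\fN)\subset\fN .
\]
Then $G[p^n]$ is flat.
\end{lemma}

\begin{proof}
The module $\fN[1/u]$ is the \'etale $\varphi$-module attached to the restriction of $G[p^n](\overline K)$ to $G_{K_\infty}$. So $\fN$ gives a finite flat group scheme $\mathcal H$ over $R$ and a $G_{K_\infty}$-isomorphism $\mathcal H(\overline K)\simeq G[p^n](\overline K)$. Both sides have finite flat models over $\mathcal O_{K'}$. By full faithfulness over $K'$, the isomorphism is $G_{K'}$-equivariant. Since $m$ is prime to $p$, the groups $G_{K'}$ and $G_{K_\infty}$ generate $G_K$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
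It is enough to find an example of height $2$ when $\mathbb F_{p^2}\subset k$. In the remaining case, take the Weil restriction of such an example from the unramified quadratic extension $K(\mu_{p^2-1})$.

Put $m=p+1$ and $s=n-1$, so that $(p-1)p^{s-1}\le e$. Let $\mathcal G$ be the Barsotti--Tate group over $R$ whose Kisin module has a basis $f_0,f_1$ with
\[
\varphi(f_0)=f_1,\qquad\varphi(f_1)=Ef_0 .
\]
A root of unity $\zeta\in\mu_m$ acts on it by $f_0\mapsto\zeta f_0$ and $f_1\mapsto\zeta^{-1}f_1$. Let $G$ be the twist of $\mathcal G_K$ by one of the two characters $\sigma\mapsto(\sigma(\pi')/\pi')^{\pm1}$. It has good reduction over $K'$. It does not have good reduction over $K$, because $\Gamma$ acts nontrivially on $D$. Choose the sign so that $x^af_0$ and $x^{-a}f_1$ are $\Gamma$-invariant whenever $a\equiv(-1)^s\bmod m$.

Define $h(j)=p^j$ for $j\ge0$, and $h(j)=-p^{-j-1}$ for $j<0$. Then $h(j)\equiv(-1)^j\bmod m$, and
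\[
h(-1-j)=-h(j),\qquad h(j-1)\le p\,h(j)\le h(j+1).
\]
The difference $p\,h(j)-h(j-1)$ equals $0$ for $j<0$, $p+1$ for $j=0$, and $(p^2-1)p^{j-1}$ for $j>0$. It is therefore at most $me$ for all $j\le s$. Put $a_i=h(s-2i)$ and $b_i=h(s-1-2i)$. For $0\le i\le s$, these properties give
\begin{gather}
pa_{i+1}\le b_i\le pa_i\le b_i+me,\label{in1}\\
a_{i+1}\le pb_i\le a_i\le pb_i+me.\label{in2}
\end{gather}
Within each line, all four numbers are congruent modulo $m$.

Let $\fN$ be generated over $\fS_K$ by the classes modulo $p^n$ of $p^ix^{a_i}f_0$ and $p^ix^{b_i}f_1$, for $0\le i\le s$. These elements are $\Gamma$-invariant, and they span all the invariants after inverting $u$. Their images under $\varphi$ are $p^ix^{pa_i}f_1$ and $Ep^ix^{pb_i}f_0$.

Recall that $E\in(x^{me},p)\fS_K$ and $p^{s+1}\fN=0$. The middle inequality in \eqref{in1} and the two outer inequalities in \eqref{in2} give $\varphi(\fN)\subset\fN$. The remaining three give $E\fN\subset\fS_K\varphi(\fN)$. By Lemma \ref{model}, $G[p^n]$ is flat. \qed

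\section{Application to Abelian Varieties}

\subsection{Proof of Theorem \ref{av}}
Suppose that $(p-1)p^{n-1}>6e$ and that $A[p^n]$ is flat. By \cite{SGA7}, it suffices to show that $G=A[p^\infty]$ has good reduction. We may assume that $k$ is algebraically closed, and we use the notation of \S5. Then $\delta<m/6$. Since $1/3\le(p-2)/p$, Proposition \ref{wild} shows that $K'/K$ is tame.

The action of $\Gamma$ on $D$ comes from automorphisms of the special fibre of the good model of $A_{K'}$ (cf.\ \cite[\S2]{ST}). Its characteristic polynomials therefore have integer coefficients. So if one character of order $r>1$ of the cyclic group $\Gamma$ occurs in $D$, then all characters of order $r$ occur.

There is an integer $a$ prime to $r$ with $r/6\le a\le r/2$. Take $a=1$ for $r=2$, $a=(r-1)/2$ for odd $r$, $a=r/2-1$ if $4\mid r$, and $a=r/2-2$ otherwise. The occurrence of $\omega^{am/r}$ would contradict Proposition \ref{tame}. Hence $\Gamma$ is trivial and $A$ has good reduction. The converse implication is clear.

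Now let $k$ be arbitrary, let $p\equiv1\bmod6$, and suppose that $(p-1)p^{n-1}\le6e$. Take $m=6$ in \S6.1. Twist $\Q_p/\Z_p$, whose Kisin module has a basis $f$ with $\varphi(f)=f$, by the character $\eta$ of order $6$ for which $xf$ becomes $\Gamma$-invariant. Let $\fN$ be generated by the classes modulo $p^n$ of
\[
p^ix^{p^{n-1-i}}f\qquad(0\le i<n).
\]
These elements are invariant because $p\equiv1\bmod6$. Clearly $\varphi(\fN)\subset\fN$ and $p\fN\subset\fS_K\varphi(\fN)$. The inequality $(p-1)p^{n-1}\le6e$ gives $u^e\fN\subset\fS_K\varphi(\fN)$. By Lemma \ref{model}, $(\Z/p^n)(\eta)$ has a finite flat model over $R$. So do its unramified twists and their Cartier duals.

The elliptic curve $Y^2=X^3+1$ has good ordinary reduction. It has complex multiplication over $K$ by $\Z[\mu_6]$, in which $p$ splits. Its Barsotti--Tate group is thus the product of $(\Q_p/\Z_p)(\chi)$, for an unramified character $\chi$, and the Cartier dual of this group. A suitable sextic twist of the curve replaces $\chi$ by $\chi\eta$. This twist has flat $p^n$-torsion, and it has potentially good but not good reduction. \qed

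\begin{thebibliography}{99}

\bibitem{BBM} P.~Berthelot, L.~Breen, W.~Messing, \emph{Th\'eorie de Dieudonn\'e cristalline II}, Lecture Notes in Math. 930, Springer, 1982.

\bibitem{BMS} B.~Bhatt, M.~Morrow, P.~Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128 (2018).

\bibitem{Bo1} M.~V.~Bondarko, \emph{The generic fibre of finite group schemes; a ``finite wild'' criterion for good reduction of Abelian varieties}, Izv. Math. 70 (2006).

\bibitem{Bo2} M.~V.~Bondarko, \emph{Finite flat commutative group schemes over complete discrete valuation rings III: classification, tangent spaces, and semistable reduction of Abelian varieties}, arXiv:math/0412521.

\bibitem{Br} C.~Breuil, \emph{Groupes $p$-divisibles, groupes finis et modules filtr\'es}, Ann. of Math. 152 (2000).

\bibitem{Co} B.~Conrad, \emph{Finite group schemes over bases with low ramification}, Compositio Math. 119 (1999).

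\bibitem{SGA7} A.~Grothendieck, \emph{Mod\`eles de N\'eron et monodromie}, SGA 7 I, Expos\'e IX, Lecture Notes in Math. 288, Springer, 1972.

\bibitem{Kim} W.~Kim, \emph{The classification of $p$-divisible groups over $2$-adic discrete valuation rings}, Math. Res. Lett. 19 (2012); arXiv:1007.1904.

\bibitem{Ki} M.~Kisin, \emph{Crystalline representations and $F$-crystals}, in Algebraic geometry and number theory, Progr. Math. 253, Birkh\"auser, 2006.

\bibitem{Liu1} T.~Liu, \emph{Potentially good reduction of Barsotti--Tate groups}, J. Number Theory 126 (2007); arXiv:math/0604593.

\bibitem{Liu2} T.~Liu, \emph{Torsion $p$-adic Galois representations and a conjecture of Fontaine}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007).

\bibitem{Liu3} T.~Liu, \emph{On lattices in semi-stable representations: a proof of a conjecture of Breuil}, Compositio Math. 144 (2008).

\bibitem{Liu4} T.~Liu, \emph{Lattices in filtered $(\varphi,N)$-modules}, J. Inst. Math. Jussieu 11 (2012).

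\bibitem{Ray} M.~Raynaud, \emph{Sch\'emas en groupes de type $(p,\dots,p)$}, Bull. Soc. Math. France 102 (1974).

\bibitem{ST} J.-P.~Serre, J.~Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. 88 (1968).

\bibitem{VZ} A.~Vasiu, T.~Zink, \emph{Boundedness results for finite flat group schemes over discrete valuation rings of mixed characteristic}, J. Number Theory 132 (2012); arXiv:0911.2474.

\end{thebibliography}

\end{document}
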